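\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\ms}{\mathfrak{s}}
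\newcommand{\mU}{\mathfrak{u}}
\newcommand{\mz}{\mathfrak{z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sym}{sym}

\title[Convergent quantization of homogeneous spaces]
{Convergent quantization of homogeneous Poisson manifolds and of triangular
dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every invariant Poisson structure on a homogeneous space $G/K$ of an
arbitrary connected Lie group has a convergent invariant star-product, provided
that $K$ acts completely reducibly on the Lie algebra of $G$. The product of two
representative functions is a finite sum whose coefficients are rational
functions of $\hbar$ times exponentials. We deduce this from a non-formal
quantization of triangular dynamical $r$-matrices over a possibly nonabelian
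reductive base. No polarization is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected real or complex Lie group, $K$ a closed subgroup, and
$\pi$ an invariant Poisson structure on $X=G/K$. An {\em invariant star-product}
is an associative product $f*f'=ff'+O(\hbar)$ with unit $1$, given by a series of
$G$-invariant bidifferential operators with complex coefficients, such that
$f*f'-f'*f=\hbar\{f,f'\}+O(\hbar^2)$. The general constructions of such products
\cite{F,Do} give formal series, and do not say whether $\hbar$ can be given a
value. This is the convergence problem of deformation quantization; see \cite{W}
for a survey.

On a homogeneous space the natural functions to try are the {\em representative}
ones, whose $G$-translates span a finite dimensional space (they are taken
holomorphic if $G$ is complex). They form an algebra $\mR(X)$. Our main result is
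the following.

\begin{thm}\label{main}
Assume that $\Ad(K)$ acts completely reducibly on the Lie algebra of $G$. Then
every invariant Poisson structure on $X$ has an invariant star-product such that,
for all $f,f'\in\mR(X)$,
$$
f*f'=\sum_{j=1}^NR_j(\hbar)\,e^{c_j\hbar}f_j\qquad(f_j\in\mR(X),\ c_j\in\C)\,,
$$
where the $R_j$ are rational functions with poles in a set
$$
\mP=\{a_i/n\ :\ 1\leq i\leq m,\ n\in\Z\setminus\{0\}\}\qquad(a_i\in\C^\times)
$$
which does not depend on $f,f'$. Thus $*$ defines a $G$-invariant associative
product on $\mR(X)$ for every complex number $\hbar\notin\mP$. If $G$ is
solvable or $K$ is discrete, then $\mP$ is empty.
\end{thm}

The group $G$ is arbitrary, and $\pi$ may be degenerate. The hypothesis holds
whenever $K$ is compact, so the theorem covers all homogeneous K\"ahler manifolds
and all left invariant Poisson structures on Lie groups. Exponentials already
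appear for the Moyal product on a torus, and poles for the Berezin product on the
sphere. For algebraic coadjoint orbits only the poles remain:

\begin{thm}\label{thm:rational}
Let $G$ be a connected complex linear algebraic group and $X$ a coadjoint orbit
with reductive stabilizer. Then the star-product can be chosen so that
$f*f'\in\C[X]\otimes\C(\hbar)$ for all regular functions $f,f'$.
\end{thm}

Both theorems come from a statement about dynamical twists. Let $\mk\subset\mg$
be finite dimensional complex Lie algebras. A {\em formal triangular dynamical
$r$-matrix} is a $\mk$-equivariant map $r$ from the formal neighbourhood of
$0\in\mk^*$ to $\wedge^2\mg$ which solves
$$
\frac12[r(\la),r(\la)]-\sum_ih_i\wedge\frac{\partial r}{\partial\la^i}(\la)=0\,,
$$
where $(h_i)$ is a basis of $\mk$ and $(\la^i)$ are the corresponding coordinates.
Let $\mO$ be the ring of rational functions on $\mk^*$ regular at $0$, and suppose
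that $r$ has coefficients in $\mO$. A {\em dynamical twist quantization} of $r$
is a $\mk$-invariant series $J=1+O(\hbar)\in(U\mg\otimes U\mg\otimes\mO)[[\hbar]]$
with $J-J^{2,1}=\hbar r+O(\hbar^2)$ and
\begin{equation}\label{eq:twist}
J^{12,3}(\la)*_{PBW}J^{1,2}(\la+\hbar h^{(3)})=J^{1,23}(\la)*_{PBW}J^{2,3}(\la)\,.
\end{equation}
The notation is that of \cite{X2,AC}. In particular $*_{PBW}$ is the product of
the $\C[\hbar]$-algebra $U(\mk_\hbar)$, generated by $\mk$ with relations
$hh'-h'h=\hbar[h,h']$, transported to $S(\mk)[\hbar]$ by symmetrization and
extended to $\mO[[\hbar]]$.

Put $\Lambda=\C[\hbar][e^{c\hbar}:c\in\C]\subset\C[[\hbar]]$. Let $\Sigma$ be the
set of central elements of $U(\mk_\hbar)$ with nonzero constant term, and set
$$
B=U(\mk_\hbar)[\Sigma^{-1}]\otimes_{\C[\hbar]}\Lambda\,.
$$
Since the $e^{c\hbar}$ are linearly independent over polynomials, $B$ is a
subalgebra of $(\mO[[\hbar]],*_{PBW})$. We call $J$ {\em exact} if, for all finite
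dimensional $\mg$-modules $V$ and $W$, its action $J_{V,W}$ is an invertible
element of $\End(V\otimes W)\otimes B$. An exact twist is no longer formal: the
entries of $J_{V,W}$ can be evaluated at a complex number $\hbar$, on any
$U(\mk_\hbar)$-module where finitely many central denominators are invertible.

\begin{thm}\label{thm:exact}
Assume that $\mk$ acts completely reducibly on $\mg$, and that it acts faithfully
and completely reducibly on some finite dimensional $\mg$-module. Then every
formal triangular dynamical $r$-matrix over $\mk$ is gauge equivalent to a
rational one which has an exact dynamical twist quantization.
\end{thm}

The second assumption follows from the first if $\mk$ meets the centre of $\mg$
trivially. Both hold for a reductive subgroup of a linear algebraic group.

Formal twists were constructed by Xu \cite{X1} for nondegenerate $r$-matrices over
an abelian base, by Alekseev and Calaque \cite{AC} for symplectic ones over any
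base, and by Calaque \cite{Ca} for formal triangular ones when $\mk$ has an
invariant complement. These proofs rest on Fedosov's construction or on formality,
and give no convergence. The convergent constructions known to us need additional
structure. In the presence of two opposite invariant polarizations, rational
star-products were found by Cahen, Gutt and Rawnsley \cite{CGR}, Karabegov
\cite{K}, and Alekseev and Lachowska \cite{AL}; Schmitt \cite{S} extended them to
Fr\'echet algebras for semisimple orbits of semisimple groups. The corresponding
twists are due to Etingof and Varchenko \cite{EV}, Donin and Mudrov \cite{DM}, and
Enriquez and Etingof \cite{EE}. For trivial $K$, Etingof and Gelaki \cite{EG}
obtained twists polynomial in $\hbar$ under a nilpotency assumption. Analytic
constructions for particular groups and twists are given in \cite{BG,EHW}.

Our proof combines three existing ideas. Induction along abelian ideals is that of
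the orbit method \cite{Di,Du}, used in the form of reduction by isotropic ideals
as in \cite{BC}. Obtaining a twist by composing intertwiners with prescribed
expectation values is the method of \cite{EV,DM}. The expansion in $\hbar$ is
controlled by a recursion of Fedosov's type \cite{F}. The point that joins them is
a vanishing theorem (Proposition \ref{prop:vanishing}) for a module induced from a
Weyl algebra. It plays the role of the nondegeneracy of the Shapovalov form when
there is no polarization.

We do not construct topological completions of $\mR(X)$, and we do not claim that
the products are Hermitian. We also leave open whether complete reducibility can
be weakened to the existence of an invariant connection.

The paper is organized as follows. \\
In Section 1 we reduce the classical data along isotropic ideals and extract a
coisotropic subalgebra. \\
In Section 2 we induce a module from this subalgebra and prove the vanishing
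theorem. \\
In Section 3 we construct the twist and prove Theorem \ref{thm:exact}. \\
In Section 4 we evaluate it at $\la=0$ and prove Theorems \ref{main} and
\ref{thm:rational}. \\

\noindent{\bf Notations. }
Lie algebras, and modules denoted by $V,W,W'$, are complex and finite dimensional.
We write $\mn=\mn(\mg)=[\mg,{\rm rad}\,\mg]$. This ideal acts by zero on simple
modules and nilpotently on all finite dimensional ones, and $\mg/\mn$ is
reductive \cite[\S\S5.3, 6.4]{Bo}.

\section{Reduction of symplectic pairs}

\subsection{Admissible pairs}\label{sec:pairs}

Let $\mk\subset\mg$, and let $\Gamma$ be a group of automorphisms of $\mg$ which
preserves $\mk$ and contains $\exp(\ad\mk)$. We call $(\mg,\mk)$ {\em admissible}
if
\begin{itemize}
\item[(A1)] $\Gamma$ acts completely reducibly on $\mg$;
\item[(A2)] $\mk$ acts faithfully and completely reducibly on some finite
dimensional $\mg$-module $V_0$.
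\end{itemize}
By (A1) and Clifford's theorem, $\mk$ acts completely reducibly on $\mg$. By (A2),
$\mk$ is reductive and $\mk\cap\mn=0$: indeed an ideal of $\mk$ acting nilpotently
on $V_0$ acts by zero.

If $\mb\supset\mk$ is a $\Gamma$-stable subalgebra and $\ma\subset\mb\cap\mn$ is a
$\Gamma$-stable ideal of $\mb$, then $(\mb/\ma,\mk)$ is again admissible. For (A2)
use $\bigoplus_i\ma^iV_0/\ma^{i+1}V_0$, which is isomorphic to $V_0$ over $\mk$.

\begin{dfn}
A {\em symplectic pair} is an admissible pair $(\mg,\mk)$ with a
$\Gamma$-invariant $2$-cocycle $\omega\in\wedge^2\mg^*$ whose kernel is $\mk$.
\end{dfn}

An {\em invariant Poisson structure} on an admissible pair is an element
$\pi\in(\wedge^2(\mg/\mk))^\Gamma$ whose lifts satisfy $[\pi,\pi]=0$ in
$\wedge^3(\mg/\mk)$. As is well known, the preimage $\ml\subset\mg$ of the image
of $\pi^\#$ is a subalgebra, and the inverse of $\pi$ is a $2$-cocycle $\omega$ on
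$\ml$; these data describe the symplectic leaf through the base point. Thus
$(\ml,\mk,\omega)$ is a symplectic pair. We fix signs by requiring
$(\omega(z,\cdot)\otimes{\rm id})(\pi)=z$ for $z\in\ml/\mk$.

\subsection{Isotropic ideals}

\begin{lem}\label{lem:reduction}
Let $(\mg,\mk,\omega)$ be a symplectic pair.
\begin{itemize}
\item[(a)] Let $\ma\subset\mn$ be a $\Gamma$-stable ideal of $\mg$ with
$\omega(\ma,\ma)=0$. Then $\ma$ is abelian, $\ma^\perp$ is a subalgebra of
codimension $\dim\ma$, and $(\ma^\perp/\ma,\mk,\omega)$ is a symplectic pair.
\item[(b)] Suppose that the only such ideal is $0$. Then $\mn$ is abelian and
$\omega_{|\mn}$ is nondegenerate. Moreover there are $\Gamma$-stable, mutually
orthogonal ideals of the subalgebra $\mn^\perp$ such that
$$
\mg=(\ms\oplus\mz_0\oplus\mz_1)\ltimes\mn\,,\qquad\mk=\ms_0\oplus\mz_0\,.
$$
Here $\ms$ is semisimple, $\mz_0\oplus\mz_1$ is abelian, $\omega_{|\mz_1}$ is
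nondegenerate, $\omega_{|\ms}=\la_0([\cdot,\cdot])$ for a $\Gamma$-fixed
semisimple element $\la_0\in\ms^*$, and $\ms_0$ is the stabilizer of $\la_0$.
\end{itemize}
\end{lem}
\begin{proof}
The cocycle identity shows that the orthogonal of an ideal is a subalgebra.

(a) It also gives $\omega([\ma,\ma],\mg)=0$, so $[\ma,\ma]\subset\mk\cap\mn=0$.
Since $\ma\cap\mk=0$, the codimension of $\ma^\perp$ is $\dim\ma$, and the kernel
of $\omega$ on $\ma^\perp$ is $\ma\oplus\mk$.

(b) By the cocycle identity the centre of $\mn$ is orthogonal to $[\mn,\mn]$. If
$\mn$ were not abelian, the last nonzero term of its lower central series would
therefore be an isotropic $\Gamma$-stable ideal. So $\mn$ is abelian. The cocycle
identity now says that $\omega_{|\mn}$ is $\mg$-invariant. Its kernel is then an
isotropic $\Gamma$-stable ideal, and hence is zero.

Thus $\mg=\mn^\perp\ltimes\mn$, and $\mn^\perp\cong\mg/\mn$ is the sum of a
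semisimple algebra $\ms$ and of its centre $\mz$. We have $\omega(\ms,\mz)=0$
because $\ms=[\ms,\ms]$, and $\omega_{|\ms}=\la_0([\cdot,\cdot])$ for a unique
$\la_0$ by Whitehead's lemma. Let $\mz_0$ be the kernel of $\omega_{|\mz}$ and
$\mz_1$ a $\Gamma$-stable complement. Then $\mk=\ms_0\oplus\mz_0$. Identify
$\ms^*$ with $\ms$ by the Killing form. The nilpotent part of $\la_0$ is central
in $\mk$, so it acts semisimply on $\mg$, and therefore vanishes.
\end{proof}

\subsection{A coisotropic subalgebra}\label{sec:p}

Call a pair as in (b) {\em terminal}. For such a pair, order $\C=\mathbb R^2$
lexicographically, and let $\ms_\pm$ be the sums of the eigenspaces of $\ad\la_0$
with positive and negative eigenvalues. They are $\Gamma$-stable, and
$\ms_0\oplus\ms_+$ is a parabolic subalgebra. Put
$$
E=\mz_1\oplus\mn\,,\qquad\mU_0=\ms_+\,,\qquad\mU=\mU_0\oplus E\,.
$$

A general symplectic pair becomes terminal after finitely many reductions of type
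(a). We fix such a sequence of reductions. The symbols $\ms,\ms_\pm,\mz_i,\la_0,E$
will refer to its terminal pair, while $\mU_0\subset\mU$ will denote the preimages
in $\mg$ of the spaces above. Then $\mpp=\mk\oplus\mU$ is a subalgebra, $\mU$ is a
solvable ideal of $\mpp$, $\mU/\mU_0=E$ as a vector space, and
\begin{equation}\label{eq:u0}
\omega(\mU_0,\mpp)=0\,,\qquad\dim\mU_0=\dim\mg/\mpp\,.
\end{equation}
Indeed (\ref{eq:u0}) is clear for a terminal pair, and each reduction changes both
dimensions by $\dim\ma$. Choose a $\Gamma$-stable complement $\mq$ of $\mpp$, and
put $\mm=\mq\oplus\mU$. Thus $\mg=\mk\oplus\mm$.

Every $\chi\in\mz_1^*$ defines a character $\C_\chi$ of $\mU$, through the
projection $\mU\to E\to\mz_1$. Call a finite dimensional $\mU$-module {\em tame}
if all its composition factors are of this form. Every $\mg$-module is tame. For
in a reduction (a) the ideal $\ma$ kills the simple $\mg$-modules, which therefore
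restrict to $\ma^\perp/\ma$-modules; and in the terminal case the ideal
$\ms_+\oplus\mn$ of $\mU$ acts nilpotently.

\section{Invariant vectors in an induced module}

In this section and the next we fix a symplectic pair and the choices of
\S\ref{sec:p}.

\subsection{Coefficient algebras}

A {\em coefficient algebra} is a $\Lambda$-algebra $A$ without $\hbar$-torsion,
together with a $\C[\hbar]$-algebra morphism $U(\mk_\hbar)\to A$. The main example
is $B$.

\begin{lem}\label{lem:invert}
Let $V$ be a $\mk$-module. An element of
$\mathcal A=(\End V\otimes U(\mk_\hbar))^\mk$ whose constant term is invertible in
$\End V$ is invertible in $\End V\otimes B$.
\end{lem}
\begin{proof}
Give $\mk$ and $\hbar$ degree one, and let $Z$ be the centre of $U(\mk_\hbar)$.
By symmetrization,
$\mathcal A/\hbar\mathcal A=(\End V\otimes S(\mk))^\mk$ and
$Z/\hbar Z=S(\mk)^\mk$. The centre of $\mk$ acts trivially on $S(\mk)$, so
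Hilbert's finiteness theorem for $[\mk,\mk]$ shows that the former is a finite
module over the latter. Because of the grading, $\mathcal A$ is finite over $Z$.
Hence $\mathcal A/Z_{>0}\mathcal A$ is a finite dimensional graded algebra, in
which our element is invertible. By Nakayama's lemma it is invertible in
$\mathcal A[\Sigma^{-1}]$.
\end{proof}

In particular the morphism $U(\mk_\hbar)\to\End V\otimes U(\mk_\hbar)$ given by
$h\mapsto\hbar h\otimes1+1\otimes h$ extends to a morphism of $\Lambda$-algebras
$$
\delta_V:B\longrightarrow\End V\otimes B\,.
$$
Inside $\mO[[\hbar]]$ it is the shift $b(\la)\mapsto b(\la+\hbar h)$ of
(\ref{eq:twist}), since both are algebra morphisms which agree on $\mk$.

\subsection{The induced module}

Let $U_\omega(\mg)$ be the $\C[\hbar]$-algebra generated by $\mg$ with relations
$$
xy-yx=\hbar\big([x,y]+\omega(x,y)\big)\,.
$$
It satisfies the Poincar\'e--Birkhoff--Witt theorem. Let $\mW$ be the
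$\Lambda$-span of the functions $p\exp(\eta)$ on $E^*$, where $p\in S(E)$ and
$\eta\in E$. We equip it with the Moyal product, for which
$$
[\eta,\eta']=\hbar\,\omega(\eta,\eta')\,,\qquad
\exp(\eta)\exp(\eta')=e^{\hbar\omega(\eta,\eta')/2}\exp(\eta+\eta')\,.
$$
Let $\mW_{pol}=S(E)[\hbar]$ be the polynomial Weyl algebra inside $\mW$.

Suppose first that the pair is terminal. An element $x\in\mn^\perp$ acts
symplectically on $\mn$, so there is a unique $Q(x)\in S^2(\mn)$ with
$[Q(x),\eta]=\hbar[x,\eta]$ for $\eta\in\mn$. One has
$[Q(x),Q(y)]=\hbar Q([x,y])$. It follows that there is an isomorphism
\begin{equation}\label{eq:split}
U_\omega(\mg)\cong U_\omega(\ms\oplus\mz_0)\otimes_{\C[\hbar]}\mW_{pol}
\end{equation}
which sends $x\in\ms\oplus\mz_0$ to $x\otimes1+1\otimes Q(x)$, $z\in\mz_1$ to
$1\otimes(z+Q(z))$, and $\eta\in\mn$ to $1\otimes\eta$. Its inverse is obtained by
subtracting the quadratic terms. Restricting to $\mpp$ and projecting
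$\mk\oplus\ms_+$ onto $\mk$, we get for each coefficient algebra $A$ a morphism
$$
\mu:U_\omega(\mpp)\longrightarrow N:=\mW\otimes_\Lambda A\,.
$$
For a general pair we define $\mu$ by pull-back from the terminal one. In all
cases $\mu(h)=h+Q(h)$ for $h\in\mk$. For $x\in\mU$, the element $\mu(x)\in\mW$ is
the class of $x$ in $E$ plus a quadratic term.

Consider the $(U_\omega(\mg),N)$-bimodule
$$
M=U_\omega(\mg)\otimes_{U_\omega(\mpp)}N\cong S(\mq)\otimes\mW\otimes_\Lambda A\,,
$$
where the identification uses symmetrization on $S(\mq)$. Let
$\varepsilon:M\to A$ be evaluation at $0$ on $S(\mq)$ and on $\mW$. It is right
$A$-linear. Since $\mq$ is $\mk$-stable, and $[Q(h),\cdot]$ is a linear vector
field on $E^*$, we have
\begin{equation}\label{eq:eps}
\varepsilon(hm-mQ(h))=h\,\varepsilon(m)\qquad(h\in\mk,\ m\in M)\,.
\end{equation}

For $x\in\mU$ put $D_xm=\hbar^{-1}(xm-m\mu(x))$. The division is possible, because
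$$
D_x(a\otimes n)=\hbar^{-1}[x,a]\otimes n+a\otimes\hbar^{-1}[\mu(x),n]\,.
$$
This defines a right $A$-linear action of the Lie algebra $\mU$ on $M$.

\subsection{The Shapovalov condition}

Consider the generalized Verma module
$$
M_0=U_\omega(\ms\oplus\mz_0)\otimes_{U_\omega(\mk\oplus\ms_+)}A
\cong S(\ms_-)\otimes A\,,
$$
on which $x\in\ms_+$ acts by $D_x=\hbar^{-1}x$. Grade $\ms$ by $\Z$ so that
$\ms_-,\ms_0,\ms_+$ are its negative, zero and positive parts. The degree zero part
of $M_0$ is $A$, so there are maps
$$
\Psi_d:S(\ms_-)_{-d}\otimes A\longrightarrow U(\ms_+)_d^*\otimes A\,,\qquad
\Psi_d(m)(a)=D_am\qquad(d\geq0)\,.
$$
Each $\Psi_d$ is given by a $\mk$-invariant square matrix over $U(\mk_\hbar)$. We
call $A$ {\em regular} if all these matrices are invertible over $A$. Define
\begin{equation}\label{eq:poles}
\mP=\{\la_0(\alpha^\vee)/n\ :\ \alpha\textrm{ a root of }\ms_+,\
n\in\Z\setminus\{0\}\}\,,
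\end{equation}
with respect to a Cartan subalgebra of $\ms_0$. Let $B_\mP$ be obtained from
$\Lambda$ by inverting $\hbar-c$ for all $c\in\mP$, and $B_0$ by doing so for all
$c\neq0$. We make them coefficient algebras by sending $\mk$ to zero.

\begin{lem}\label{lem:regular}
The algebras $B$, $B_\mP$ and $B_0$ are regular.
\end{lem}
\begin{proof}
When $\hbar$ and $\mk$ are set to zero, $D_x$ becomes the derivation of $S(\ms_-)$
given by $y\mapsto\omega(x,y)+[x,y]_{\ms_-}$. It lowers the polynomial degree by
at most one. So the constant term of $\Psi_d$ is block triangular, with diagonal
blocks coming from the symmetric powers of the perfect pairing
$\omega:\ms_+\times\ms_-\to\C$. It is therefore invertible. After composing
$\Psi_d$ with its inverse, Lemma \ref{lem:invert} shows that $B$ is regular.

If only $\mk$ is set to zero, $\det\Psi_d$ is a polynomial in $\hbar$ which does
not vanish at $0$. At $\hbar=c\neq0$ the map $x\mapsto cx-\la_0(x)$ identifies
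$U_\omega(\ms)$ with $U\ms$, and $M_0$ with the module induced from the character
$\la_0/c$ of $\ms_0\oplus\ms_+$. A nonzero vector in $\ker\Psi_d$ would generate a
proper submodule. But this module is simple if
$\langle\la_0/c+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all roots $\alpha$ of
$\ms_+$, where $\rho$ is the half-sum of the positive roots
\cite[Theorem 9.12]{Hu}. This holds for $c\notin\mP$. So all zeros of
$\det\Psi_d$ lie in $\mP$.
\end{proof}

\subsection{A vanishing theorem}

For a tame $\mU$-module $V$ put $F(V)=(V\otimes M)^\mU$.

\begin{prop}\label{prop:vanishing}
Let $A$ be regular and $V$ tame. Then $H^i(\mU,V\otimes M)=0$ for $i>0$, and
${\rm id}\otimes\varepsilon:F(V)\to V\otimes A$ is bijective.
\end{prop}
\begin{proof}
By the long exact sequence and the five lemma we may assume that $V=\C_\chi$.
Define $z_\chi\in\mz_1$ by $\omega(z,z_\chi)=-\chi(z)$ for $z\in\mz_1$. We will
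show that the higher cohomology vanishes and that
\begin{equation}\label{eq:H0}
F(\C_\chi)=1\otimes\exp(z_\chi)\otimes A\,,
\end{equation}
which is enough. We use repeatedly the following consequence of the
Hochschild--Serre spectral sequence: if an ideal has no higher cohomology in a
module, one may pass to its invariants and to the quotient Lie algebra.

{\em Step 1: reduction by an isotropic ideal.} Let $\ma$ be the first ideal in our
sequence of reductions, and let $M'$ be the module attached to $\ma^\perp/\ma$.
Then
$$
M=U_\omega(\mg)\otimes_{U_\omega(\ma^\perp)}M'\,,
$$
and $\ma$ acts by zero on $M'$ and on $\C_\chi$. Filter $M$ by the number of
factors from a complement of $\ma^\perp$, so that
${\rm gr}\,M=S(\mg/\ma^\perp)\otimes M'$. For $x\in\ma$ and $m\in M'$,
$$
D_x(y_1\cdots y_l\otimes m)=\sum_iy_1\cdots y_{i-1}
\big(\omega(x,y_i)+[x,y_i]\big)y_{i+1}\cdots y_l\otimes m\,.
$$
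The element $[x,y_i]$ lies in $\ma$. Moving it to the right removes at least one
more factor. Hence $D_x$ lowers the filtration by one, and induces on
${\rm gr}\,M$ the derivation $y\mapsto\omega(x,y)$.

Since $\omega$ pairs $\ma$ perfectly with $\mg/\ma^\perp$, the associated graded
of the cochain complex of $\ma$ is a polynomial de Rham complex tensored with
$M'$. The filtration is exhaustive and bounded below. So $H^i(\ma,M)=0$ for $i>0$,
and $M^\ma=1\otimes M'$. By induction we may assume that the pair is terminal.

{\em Step 2: the Weyl algebra.} By (\ref{eq:split}), $M=M_0\otimes_\Lambda\mW$.
An element $\eta\in\mn$ acts on $\mW$ as the derivative in the direction
$\omega(\eta,\cdot)$. On exponential polynomials in one variable, the operator
$\partial-c$ is surjective and its kernel is spanned by one exponential. By the
K\"unneth formula the ideal $\mn$ of $\mU$ has no higher cohomology, and its
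invariants are the elements which depend only on the variables in $\mz_1$.

The quadratic elements $Q(x)$ commute with functions of these variables. So
$z\in\mz_1$ acts on the invariants by $\chi(z)$ plus the derivative in the
direction $\omega(z,\cdot)$. For the same reason as before $\mz_1$ has no higher
cohomology, and its invariants are $M_0\otimes\exp(z_\chi)$.

{\em Step 3: the Verma module.} It remains to consider the action of $\ms_+$ on
$M_0$. Since $A$ is regular, $\bigoplus_d\Psi_d$ identifies this $\ms_+$-module
with $\bigoplus_dU(\ms_+)_d^*\otimes A$. Degree by degree, the cohomology of
$\bigoplus_dU(\ms_+)_d^*$ is dual to the homology of the free module $U(\ms_+)$.
So the higher cohomology vanishes and the invariants are $A$. This proves
(\ref{eq:H0}).
\end{proof}

We denote by $\ell:V\otimes A\to F(V)$ the inverse of
${\rm id}\otimes\varepsilon$, and write $\ell(v)$ for $\ell(v\otimes1)$.

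\section{Exact dynamical twists}

In this section $A=B$. We prove the following statement, from which the theorems
of the introduction will follow. Define a form on $\mm$ with values in $\mO$ by
$$
\Omega(x,y)=\omega(x,y)+\langle\la,[x,y]_\mk\rangle\,,
$$
where $[x,y]_\mk$ is the projection along $\mm$. It is nondegenerate at $\la=0$.
Let $r\in\wedge^2\mm\otimes\mO$ be its inverse, normalized by
$(\Omega(z,\cdot)\otimes{\rm id})(r)=z$.

\begin{prop}\label{prop:twist}
The element $r$ has a $\Gamma$-invariant exact dynamical twist quantization $J$,
which acts as the identity when one of the two modules is trivial.
\end{prop}

\subsection{Composition of invariant vectors}\label{sec:comp}

For a $\mg$-module $W$, let $x\in\mg$ act on $W\otimes M$ by
$\hbar x\otimes1+1\otimes x$. This makes $W\otimes M$ a
$(U_\omega(\mg),N)$-bimodule, and
$$
F(W)=\{w\in W\otimes M\ :\ xw=w\mu(x)\textrm{ for all }x\in\mU\}\,.
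$$
For $h\in\mk$ put $h\circ w=hw-wQ(h)$. This operator preserves $F(W)$, because
$[x,h]\in\mU$ and $[\mu(x),Q(h)]=\hbar\mu([x,h])$ for $x\in\mU$. By
(\ref{eq:eps}) it corresponds under $\ell$ to left multiplication by $\delta_W(h)$
on $W\otimes B$. So it extends to a left action $b\circ w$ of $B$, corresponding
to $\delta_W(b)$, and $F(W)$ is a $B$-bimodule.

Each $w'\in F(W)$ defines a map
\begin{equation}\label{eq:Phi}
\Phi_{w'}:M\to W\otimes M\,,\qquad
a\otimes\varphi\otimes b\longmapsto a\,(b\circ w')\,\varphi
\end{equation}
for $a\in U_\omega(\mg)$, $\varphi\in\mW$ and $b\in B$. It is well defined on the
tensor product over $U_\omega(\mpp)$, since every $w\in F(W)$ satisfies
$xw=w\mu(x)$ for $x\in\mU$ and $hw=h\circ w+wQ(h)$ for $h\in\mk$. It is left
$U_\omega(\mg)$-linear and right $\mW$-linear. For $V$ tame and $w\in F(V)$ we may
therefore put
$$
w\cdot w'=({\rm id}_V\otimes\Phi_{w'})(w)\in F(V\otimes W)\,.
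$$
From (\ref{eq:Phi}) we get $(wb)\cdot w'=w\cdot(b\circ w')$ and
$w\cdot(w'b)=(w\cdot w')b$.

\begin{lem}\label{lem:product}
The product induces a bijection $F(V)\otimes_BF(W)\to F(V\otimes W)$. For
$\mg$-modules it is a morphism of bimodules, and it is associative.
\end{lem}
\begin{proof}
Both sides are exact in the tame module $V$, by Proposition \ref{prop:vanishing}.
So for bijectivity we may take $V=\C_\chi$. By (\ref{eq:H0}) the map is then
$w'\mapsto w'\exp(z_\chi)$. The element $\exp(z_\chi)$ is invertible in $\mW$, and
$[\mu(x),\exp(z_\chi)]=-\hbar\chi(x)\exp(z_\chi)$ for $x\in\mU$. Hence this map is
a bijection from $F(W)$ onto $F(\C_\chi\otimes W)$.

If $V$ is a $\mg$-module, the linearity properties of $\Phi_{w'}$ give
$h\circ(w\cdot w')=(h\circ w)\cdot w'$. The same then holds for all $b\in B$.
Finally, $\Phi_{w'\cdot w''}$ and $({\rm id}\otimes\Phi_{w''})\Phi_{w'}$ are both
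left $U_\omega(\mg)$-linear and right $\mW$-linear, and both send
$1\otimes1\otimes b$ to $(b\circ w')\cdot w''$. So they are equal, which is
associativity.
\end{proof}

For $\mg$-modules $V,W$ define $J_{V,W}\in\End(V\otimes W)\otimes B$ by
\begin{equation}\label{eq:J}
\ell(v)\cdot\ell(v')=\ell\big(J_{V,W}(v\otimes v'\otimes1)\big)\,.
\end{equation}
By Lemma \ref{lem:product} it is invertible. It is the identity if $V$ or $W$ is
trivial, as $\ell(1)=1$ is a unit for the product. Now compute
$\ell(v)\cdot\ell(v')\cdot\ell(v'')$ in both ways, with $v''\in W'$. A coefficient
$b\in B$ passes through $\ell(v'')$ as $\delta_{W'}(b)$, and we obtain
\begin{equation}\label{eq:twistV}
J_{V\otimes W,W'}\ ({\rm id}\otimes\delta_{W'})(J_{V,W})=J_{V,W\otimes W'}\ J_{W,W'}\,.
\end{equation}
This is equation (\ref{eq:twist}) in $V\otimes W\otimes W'$.

\subsection{The formal expansion}

We now show that all the $J_{V,W}$ come from one series. Choose a complement of
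$\mU_0$ in $\mU$ and identify it with $E$. Put $Y=\mq\oplus E$, so that
$\mm=\mU_0\oplus Y$. On $\mU$ the forms $\Omega$ and $\omega$ agree; in particular
$\Omega(\mU_0,\mU)=0$. By (\ref{eq:u0}), $\dim\mU=\dim Y$. Hence $\Omega$ pairs
$\mU$ and $Y$ perfectly over $\mO$. Choose a basis $(x_i)$ of $\mU$, and let
$y^i\in Y\otimes\mO$ be given by $\Omega(x_i,y^j)=\delta_i^j$.

Give $\mm$ degree $1$, $\hbar$ degree $2$, and $\mk$ and $\mO$ degree $0$. Let
$\widehat M$ be the completion of $S(Y)\otimes\mO[\hbar]$ for this grading. Taylor
expansion embeds $M$ in $\widehat M$.

The action of $\mg$ on $M$ is computed by reordering monomials and applying $\mu$.
Reordering replaces a product of two generators by a multiple of $\hbar$, and so
does not lower the degree. The Moyal product is homogeneous, and $*_{PBW}$ only
adds powers of $\hbar$. The elements of $\mu(\mU)$ have no term of degree $0$.
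Consequently all our operations extend to $\widehat M$. Left multiplication by
$\mm$ and right multiplication by $E$ raise the degree by at least one, and
multiplication by $\mk$ or by $\mO[[\hbar]]$ does not lower it.

For $x\in\mU$ and $y\in\mq$ we have
$\hbar^{-1}(xy-yx)=\omega(x,y)+[x,y]_\mk+[x,y]_\mm$. The part of degree zero is
$\Omega(x,y)$. The formula for $D_x$ therefore gives
$$
D_x=\partial_x+D'_x\,,
$$
where $\partial_x$ is the $\mO[\hbar]$-linear derivation with
$\partial_xy=\Omega(x,y)$ for $y\in Y$, and $D_x'$ does not lower the degree.

Let $\mathsf E=\sum_iy^i\partial_{x_i}$ be the Euler operator of $S(Y)$; here and
in the next formula the $y^i$ act by commutative multiplication. The vector
$w=\ell(v)$ satisfies $\varepsilon(w)=v$ and $(x_i+D_{x_i})w=0$. Hence
$$
w=v-\mathsf E^{-1}\sum_iy^i(x_i+D'_{x_i})\,w\,.
$$
The operator on the right raises the degree, so $w$ is obtained by iteration. Thus
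$\ell(v)=Lv$ for a series $L$ which does not depend on $V$, and whose homogeneous
components are finite sums in $U\mg\otimes\widehat M$. It satisfies
\begin{equation}\label{eq:L}
L=1-\sum_ix_i\otimes y^i+(\textrm{degree}\geq2)\,,\qquad
({\rm id}\otimes\varepsilon)(L)=1\,.
\end{equation}

Write $L=\sum_ju_j\otimes p_j\otimes\varphi_j\otimes b_j$ with $u_j\in U\mg$,
$p_j\in S(\mq)$, $\varphi_j\in S(E)$ and $b_j\in\mO[\hbar]$. By (\ref{eq:Phi}) and
(\ref{eq:J}),
\begin{equation}\label{eq:Jformal}
J_{V,W}(v\otimes v')=\sum_ju_jv\otimes
\varepsilon\Big(\sym(p_j)\cdot L\big(\delta_W(b_j)v'\big)\cdot\varphi_j\Big)\,.
\end{equation}
Each term has degree at least that of $p_j\otimes\varphi_j\otimes b_j$. So only
finitely many terms contribute to a given power of $\hbar$, and each of them is
given by elements of $U\mg\otimes U\mg\otimes\mO$ independent of $V$ and $W$.

It follows that $J_{V,W}$ is the action of a series
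$J\in(U\mg\otimes U\mg\otimes\mO)[[\hbar]]$. It is $\Gamma$-invariant, and in
particular $\mk$-invariant, because $\mq$, $\mU$, $\mu$ and $\varepsilon$ are.
Finite dimensional modules separate the points of $U\mg$
\cite[Theorem 2.5.7]{Di}, so (\ref{eq:twistV}) implies (\ref{eq:twist}).

\subsection{The semi-classical limit}

Write $y^i=y^i_\mq+y^i_E$ according to $Y=\mq\oplus E$. We compute
(\ref{eq:Jformal}) up to degree $2$, using (\ref{eq:L}).

The term $1$ of $L$ contributes $v\otimes v'$. The terms of degree $2$ lie in
$U\mg\otimes S^2(Y)\otimes\mO$, and contribute nothing in degree $2$. For the
terms of degree $1$, note that $\delta_W(b)=b+O(\hbar)$, and that up to degree $2$
\begin{align*}
\varepsilon\big(y\cdot\ell(v')\big)
&=\hbar\,yv'-\frac\hbar2\sum_j\Omega(y,y^j_\mq)\,x_jv'&&(y\in\mq)\,,\\
\varepsilon\big(\ell(v')\cdot y\big)
&=-\frac\hbar2\sum_j\Omega(y^j_E,y)\,x_jv'&&(y\in E)\,.
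\end{align*}
Hence $J=1+\hbar J_1+O(\hbar^2)$, with
$$
J_1=-\sum_ix_i\otimes y^i_\mq+\frac12\sum_{i,j}
\big(\Omega(y^i_\mq,y^j_\mq)-\Omega(y^i_E,y^j_E)\big)\,x_i\otimes x_j\,.
$$
For $z\in\mm$ put $z_1=\sum_i\Omega(x_i,z)y^i_\mq$ and
$z_2=\sum_i\Omega(x_i,z)y^i_E$. Then
$$
(\Omega(z,\cdot)\otimes{\rm id})(J_1-J_1^{2,1})
=z_1+\sum_j\big(\Omega(z-z_1,y^j_\mq)+\Omega(z_2,y^j_E)\big)\,x_j\,.
$$
If $z\in\mq$, then $z_1=z$ and $z_2=0$, so the right hand side is $z$. If $z\in E$,
then $z_1=0$ and $z_2=z$. If $z\in\mU_0$, then $z_1=z_2=0$ and
$\Omega(z,y^j_E)=0$. In these last two cases the right hand side is
$\sum_j\Omega(z,y^j)x_j=z$. Therefore $J_1-J_1^{2,1}=r$, and Proposition
\ref{prop:twist} is proved. $\Box$

\begin{ex}
Let $\mg$ have basis $a,b$ with $[a,b]=b$, let $\mk=0$, and let $\omega(b,a)=1$.
Then $\mU=\C b$, $M=\Lambda[a]$, and $D_bp=\hbar^{-1}(p(a)-p(a-\hbar))$. So
$\ell(v)=(1+\hbar b)^{-a/\hbar}v$, which is a polynomial because $b$ is nilpotent
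on $V$. We recover the Jordanian twist $J=\exp(-\log(1+\hbar b)\otimes a)$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $\Gamma$ be generated by $\exp(\ad\mk)$. The hypotheses say that $(\mg,\mk)$
is admissible. Let $r'$ be a formal triangular dynamical $r$-matrix. By the
dynamical Yang--Baxter equation, the image $\pi$ of $r'(0)$ in
$\wedge^2(\mg/\mk)$ is an invariant Poisson structure.

Apply Proposition \ref{prop:twist} to the symplectic pair $(\ml,\mk,\omega)$ of
\S\ref{sec:pairs}. Since $\mg$-modules restrict to $\ml$, we obtain an exact twist
$J$ for $(\mg,\mk)$. Its semi-classical limit $r$ is rational, and it is a
dynamical $r$-matrix, as one sees by antisymmetrizing the $\hbar^2$-term of
(\ref{eq:twist}). Moreover $r(0)$ has image $\pi$.

We conclude with a theorem of Etingof and Schiffmann
\cite[Theorem 1 and Proposition 3.1]{ES}, whose convention differs from ours by
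$r\mapsto-r$. It says that if $\mk$ has a $\mk$-invariant complement in $\mg$,
then two formal triangular dynamical $r$-matrices whose values at $0$ have the
same image in $\wedge^2(\mg/\mk)$ are gauge equivalent. $\Box$

\begin{rmq}
The composition formula recalled in \cite{AC} brings other base points within
reach. Let $(\mg,\mh)$ be admissible, and let $r'$ be a triangular dynamical
$r$-matrix over $\mh$, holomorphic near a semisimple point $\la_1\in\mh^*$ with
stabilizer $\mk$. Composition turns $r'$ into a dynamical $r$-matrix over $\mk$,
regular at the $\mk$-fixed point $\la_1$. After translation by $\la_1$, Theorem
\ref{thm:exact} applies to it.
\end{rmq}

\section{Convergent star-products}

\subsection{Proof of Theorem \ref{main}}

Let $\mk\subset\mg$ be the Lie algebras of $K\subset G$, complexified if $G$ is
real. Let $\Gamma$ be generated by $\Ad(K)$ and $\exp(\ad\mk)$. Then (A1) holds.
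After dividing $G$ by the kernel of its action on $X$, we may assume that $\mk$
meets the centre of $\mg$ trivially. Then (A2) holds for the adjoint module. Let
$J$ be the twist of Proposition \ref{prop:twist} for the symplectic pair attached
to $\pi$, and put $J_0=J(0)\in(U\mg\otimes U\mg)[[\hbar]]$.

View functions on $X$ as right $K$-invariant functions on $G$, and define
$$
f*f'=\overrightarrow{J_0}(f,f')\,,
$$
where $\overrightarrow{J_0}$ is the series of left invariant bidifferential
operators given by $J_0$. Since $J_0$ is $\Ad(K)$-invariant, this is a
$G$-invariant product on $X$. It has unit $1$, and its first order commutator is
given by $r(0)$, that is, by $\pi$.

Evaluation at $\la=0$ is multiplicative for $*_{PBW}$. Also
$J^{1,2}(\hbar h^{(3)})$ is congruent to $J_0^{1,2}$ modulo
$U\mg\otimes U\mg\otimes U\mg\,\mk$, and $U\mg\,\mk$ kills the functions on $X$.
So (\ref{eq:twist}) implies that $*$ is associative.

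A representative function on $X$ has the form
$f_{\xi,v}(\gamma K)=\langle\xi,\gamma v\rangle$, where $V$ is a finite
dimensional $G$-module, $\xi\in V^*$ and $v\in V^K$. For $v'\in W^K$ we have
$$
f_{\xi,v}*f_{\xi',v'}=f_{\xi\otimes\xi',\,J_0(v\otimes v')}\,,
$$
and $J_0(v\otimes v')$ is $K$-invariant. It remains to prove that
\begin{equation}\label{eq:goal}
J_0(v\otimes v')\in V\otimes W\otimes B_\mP\,.
\end{equation}

Since $v'$ is $\mk$-invariant, $\delta_W(b)(v'\otimes1)=v'\otimes b$ for all
$b\in B$. That is, $b\circ\ell(v')=\ell(v')b$. Write $\ell(v)$ as a finite sum
$\sum_jv_j\otimes p_j\otimes\varphi_j\otimes b_j$, with $p_j\in S(\mq)$,
$\varphi_j\in\mW$ and $b_j\in B$. Then
\begin{equation}\label{eq:special}
J_{V,W}(v\otimes v')=\sum_jv_j\otimes
\varepsilon\big(\sym(p_j)\,\ell(v')\,\varphi_jb_j\big)\,.
\end{equation}
The right hand side makes sense over any regular coefficient algebra. It commutes
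with morphisms of such algebras, because $\ell$ does, by the uniqueness in
Proposition \ref{prop:vanishing}.

Apply this to the morphisms $B\to B_0\leftarrow B_\mP$, the first of which is
evaluation at $\la=0$. All three algebras are regular by Lemma \ref{lem:regular}.
So the image in $V\otimes W\otimes B_0$ of (\ref{eq:special}), which is
$J_0(v\otimes v')$, comes from $V\otimes W\otimes B_\mP$. This proves
(\ref{eq:goal}).

Thus $\mR(X)\otimes B_\mP$ is an associative $B_\mP$-algebra under $*$, and it can
be specialized at any $\hbar\notin\mP$. By (\ref{eq:poles}), $\mP$ has the stated
form, and it is empty when $\ms=0$. This is the case if $G$ is solvable. It is
also the case if $K$ is discrete, for then $\ms_0=0$, whereas $\ms_0$ contains a
Cartan subalgebra of $\ms$. $\Box$

\subsection{Proof of Theorem \ref{thm:rational}}

Here $\omega=\theta([\cdot,\cdot])$ for some $\theta\in\mg^*$. The pair
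$(\mg,\mk)$ is admissible, with $V_0$ any faithful rational module, so we do not
pass to a quotient of $G$. We show that $\mz_1$ can be chosen so that only
$\chi=0$ occurs in rational modules.

Each Lie algebra in the sequence of reductions has the form $\mb/\ma$, where
$\mb\subset\mg$ is an algebraic subalgebra, $\ma$ is an ideal of $\mb$ consisting
of nilpotent elements, and $\omega(\ma,\mb)=0$. Indeed, let $\ma'$ be the preimage
in $\mb$ of an ideal contained in $\mn(\mb/\ma)$. Then
$\ma'\subset\ma+\mn(\mb)$ consists of nilpotent elements. Its orthogonal in $\mb$
is the stabilizer of $\theta_{|\ma'}$, and is therefore algebraic.

The same argument shows that, for the terminal pair $\mb/\ma$, the preimage
$\mc\subset\mb$ of $\mn^\perp$ is algebraic. So the centre of $\mc/\ma$ has a
$\Gamma$-stable decomposition $\mz=\mz_{ss}\oplus\mz_{nil}$ into semisimple and
nilpotent elements. Lift an element of $\mz_{ss}$ to a semisimple element
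$t\in\mc$. Since $[t,\mc]\subset\ma$, the algebra $\mc$ is the sum of $\ma$ and of
the centralizer of $t$. The form $\omega(t,\cdot)=\theta([t,\cdot])$ vanishes on
both. Hence $\mz_{ss}\subset\mz_0$, and we may choose $\mz_1\subset\mz_{nil}$.

Now every element of $\mz_1$ lifts to a nilpotent element of $\mU$. So all
composition factors over $\mU$ of a rational $G$-module are trivial. For such
modules the proof of Proposition \ref{prop:vanishing} applies unchanged with
$\mW_{pol}$ and $\C[\hbar]$ in place of $\mW$ and $\Lambda$. Therefore $\ell(v)$
contains no exponentials, and (\ref{eq:special}) is rational in $\hbar$. Finally,
the regular functions on $X$ are exactly the $f_{\xi,v}$ with $V$ rational. $\Box$

\end{document}
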